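\documentclass{amsart}
\usepackage[utf8]{inputenc}

\title[Goldman-Turaev formality from weighted winding numbers]{Goldman-Turaev formality from weighted winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{abstract}
Let $\Sigma$ be the complex plane with $n$ punctures. Free loops in $\Sigma$ span the Goldman-Turaev Lie bialgebra, and cyclic words in $H_1(\Sigma)$ span the necklace Schedler Lie bialgebra. Alekseev and Naef \cite{AN} proved that, after completion, the holonomy of the Knizhnik-Zamolodchikov connection identifies the two. They apply the Stokes formula twice to singular forms: on a torus with discs removed, and on a torus with discs and a diagonal strip removed.

We give a simpler proof, which replaces both computations by one lemma on a function of one real variable. This function is the winding number of the chord joining two points that run along the loops with a fixed time gap, weighted by holonomies. Its derivative gives the necklace operation, its jumps are the intersection terms, and its end values give the framing term. The theorem then follows from the fundamental theorem of calculus.
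\end{abstract}

\maketitle

\section{The holonomy map}

This section sets up the map $|W|$ and the standard properties of iterated integrals that the proof needs.

\subsection{The connection and its holonomy}
Fix distinct points $z_1,\dots,z_n\in\mathbb C$ and put $\Sigma=\mathbb C\setminus\{z_1,\dots,z_n\}$. Let $a_j\in H_1=H_1(\Sigma)$ be the class of a small counterclockwise circle around $z_j$. We write $TH_1=\mathbb C\langle\langle a_1,\dots,a_n\rangle\rangle$, and $|TH_1|$ for the space of formal series in cyclic words. The projection $x\mapsto|x|$ satisfies $|xy|=|yx|$. Tensor products are completed, and all analysis is done coefficient by coefficient.

The Knizhnik-Zamolodchikov (KZ) connection on $\Sigma$ is given by the form $\frac1{2\pi i}\sum_j a_j\,d\log(z-z_j)$. Parametrize a loop $\gamma$ by a smooth $1$-periodic map $z:\mathbb R\to\Sigma$, and set
$$
\alpha_j(s)=\frac1{2\pi i}\,\frac{\dot z(s)}{z(s)-z_j},\qquad A(s)=\sum_j a_j\,\alpha_j(s).
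$$
For $t\le s$, the holonomy along the arc $\gamma_{[t,s]}$ is
$$
H(s,t)=\sum_{k\ge0}\ \int_{s\ge r_1\ge\dots\ge r_k\ge t}A(r_1)\cdots A(r_k)\,dr_1\cdots dr_k .
$$
It satisfies $H(s,r)H(r,t)=H(s,t)=H(s+1,t+1)$ and
\begin{equation}\label{ode}
\partial_sH(s,t)=A(s)H(s,t),\qquad \partial_tH(s,t)=-H(s,t)A(t).
\end{equation}
The connection is holomorphic, hence flat, so $W_\gamma=H(1,0)$ depends only on the based homotopy class of $\gamma$. Composing paths from right to left, we get an algebra homomorphism $W:\mathbb C\pi_1\to TH_1$, where $\pi_1=\pi_1(\Sigma)$. On the space $|\mathbb C\pi_1|$ spanned by free homotopy classes of loops, it induces the map
$$
|W|:|\gamma|\longmapsto|W_\gamma|=|H(t+1,t)|\qquad(\text{for any }t).
$$

\subsection{Removing letters}
For a word $m$, define
$$
D_jm=\sum_{m=xa_jy}x\otimes y,\qquad D_j|m|=\sum_{m=xa_jy}yx .
$$
Apply $D_j$ to the series for $H(s,t)$, and call $r$ the time of the removed letter. The letters on its two sides sum to holonomies, so
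$$
D_jH(s,t)=\int_t^sH(s,r)\otimes H(r,t)\,\alpha_j(r)\,dr .
$$
Since $H(t,0)H(1,t)=H(t+1,t)$, this gives
\begin{equation}\label{letters}
\begin{aligned}
D_j|W_\gamma|&=\int_0^1H(t+1,t)\,\alpha_j(t)\,dt,\\
D_jD_j|W_\gamma|&=\int_0^1\!\!\int_t^{t+1}H(t+1,s)\otimes H(s,t)\,\alpha_j(s)\alpha_j(t)\,ds\,dt .
\end{aligned}
\end{equation}

\section{Goldman-Turaev formality}

Let $I\subset\mathbb C\pi_1$ be the augmentation ideal. The completion of $|\mathbb C\pi_1|$ is $\varprojlim|\mathbb C\pi_1/I^k|$. Our aim is the main theorem of \cite{AN}.

\begin{Thm}[Alekseev-Naef]\label{main}
Give the completion of $|\mathbb C\pi_1|$ the Goldman bracket and the Turaev cobracket of the blackboard framing. Give $|TH_1|$ the necklace Schedler bracket and cobracket of the basis $a_1,\dots,a_n$. Then $|W|$ is an isomorphism of Lie bialgebras.
\end{Thm}

\subsection{The two Lie bialgebras}\label{defs}
The necklace operations \cite{Schedler}, with the conventions of \cite{AN}, are
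\begin{equation}\label{necklace}
[\psi,\psi']=\sum_j\big|a_j\,[D_j\psi,D_j\psi']\big|,\qquad
\delta\psi=\sum_j\tau_j(D_jD_j\psi),
\end{equation}
where $\tau_j(x\otimes y)=|x|\otimes|a_jy|-|a_jx|\otimes|y|$.

For the topological operations, let $\gamma,\gamma'$ be immersed loops parametrized by $z,w$. A \emph{crossing} is a pair $(s,t)$ with $0\le t<1$, $t<s<t+1$ and $z(s)=w(t)$. Its \emph{gap} is $s-t$, and its \emph{sign} is $\epsilon(s,t)=\sgn\det(\dot z(s),\dot w(t))$. We consider two situations.
\begin{itemize}
\item[(B)] The two loops are in general position, and $z(t)\neq w(t)$ for all $t$. Each intersection point gives one crossing.
\item[(C)] We have $w=z$, and the only singularities of $\gamma$ are transverse double points. Each double point gives two crossings.
\end{itemize}
A small reparametrization moves the finitely many times of the intersection points independently. So in both situations we may assume that different crossings have different gaps.

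The Goldman bracket \cite{Goldman} in situation (B), and the framed Turaev cobracket \cite{Turaev,AKKN} in situation (C), are the following sums over crossings:
\begin{align}
[|\gamma|,|\gamma'|]&=\sum\epsilon(s,t)\,\big|\gamma_{[s,s+1]}\,\gamma'_{[t,t+1]}\big|,\label{goldman}\\
\delta|\gamma|&=\sum\epsilon(s,t)\,|\gamma_{[s,t+1]}|\otimes|\gamma_{[t,s]}|+\rot(\gamma)\,|1|\wedge|\gamma|.\label{turaev}
\end{align}
Here $x\wedge y=x\otimes y-y\otimes x$, and $\rot(\gamma)=\frac1{2\pi i}\int_0^1\ddot z/\dot z\,dt$ is the rotation number.

\begin{Rem}
The sign of the framing term is forced by homotopy invariance: a small counterclockwise curl adds $1$ to $\rot(\gamma)$ and $-|1|\wedge|\gamma|$ to the sum. In the arXiv version of \cite{AN} this term is displayed in both orders on consecutive lines, and \eqref{turaev} agrees with the first.
\end{Rem}

\subsection{Weighted winding numbers}
Suppose we are in situation (B) or (C), and let $\beta_j$ be defined from $w$ as $\alpha_j$ is from $z$. For $0<u<1$, the chord
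$$
c_u(t)=z(t+u)-w(t)
$$
traces a closed plane curve. It avoids the origin unless $u$ is the gap of a crossing. A \emph{weight} is a smooth function $F$ on the strip $t\le s\le t+1$ with $F(s+1,t+1)=F(s,t)$. The \emph{weighted winding number} of the chord is
$$
G(u)=\frac1{2\pi i}\int_0^1F(t+u,t)\,\frac{\dot c_u(t)}{c_u(t)}\,dt .
$$

\begin{Lem}\label{winding}
Let $F,K_1,\dots,K_n$ be weights such that
\begin{equation}\label{hyp}
\partial_sF=\sum_jK_j\,\alpha_j(s),\qquad\partial_tF=-\sum_jK_j\,\beta_j(t).
\end{equation}
Then
\begin{equation}\label{master}
\int_0^1\!\!\int_t^{t+1}\sum_jK_j\,\alpha_j(s)\beta_j(t)\,ds\,dt=\sum_{\rm crossings}\epsilon F+G(1^-)-G(0^+).
\end{equation}
\end{Lem}

\begin{proof}
\emph{The derivative of $G$.} Put $L=\frac1{2\pi i}\log(z(s)-w(t))$, whose partial derivatives are single valued. Then $G(u)$ is the integral of $F\,(\partial_s+\partial_t)L$ over the circle $s=t+u$. If $u$ is not a gap, differentiate and integrate by parts along this circle:
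$$
G'(u)=\int_0^1(\partial_sF\,\partial_tL-\partial_tF\,\partial_sL)\,dt=\int_0^1\sum_jK_j\,(\alpha_j\,\partial_tL+\beta_j\,\partial_sL)\,dt .
$$
By partial fractions,
\begin{equation}\label{fractions}
\alpha_j\,\partial_tL+\beta_j\,\partial_sL=\frac{\dot z\,\dot w}{(2\pi i)^2\,(z-w)}\Big(\frac1{w-z_j}-\frac1{z-z_j}\Big)=\alpha_j\beta_j .
\end{equation}
Thus $G'$ is bounded, so $G$ has one-sided limits everywhere, and $\int_0^1G'(u)\,du$ is the left side of \eqref{master}.

\emph{The jumps of $G$.} Let $p$ be the crossing with gap $u_0$, and write $F=F(p)+(F-F(p))$. By transversality, $(F-F(p))/(z-w)$ is bounded near $p$. By dominated convergence, the contribution of $F-F(p)$ to $G$ is therefore continuous at $u_0$. The constant $F(p)$ contributes $F(p)$ times the ordinary winding number of $c_u$. As $u$ passes $u_0$, the curve $c_u$ sweeps once across the origin, with velocity $\dot z$ and tangent $\dot z-\dot w$. Its winding number changes by $\sgn\det(\dot z,\dot z-\dot w)=-\epsilon(p)$. Hence $G$ jumps by $-\epsilon(p)F(p)$.

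Now \eqref{master} says that $G(1^-)-G(0^+)$ is the integral of $G'$ plus the sum of the jumps.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to choose the weights.

\begin{proof}[Proof for the bracket]
In situation (B), let $X=H(s+1,s)$, and let $Y$ be the holonomy along $\gamma'_{[t,t+1]}$. Take
$$
F=|XY|,\qquad K_j=|a_j[X,Y]| .
$$
By \eqref{ode}, $\partial_sX=\sum_j[a_j,X]\alpha_j(s)$ and $\partial_tY=\sum_j[a_j,Y]\beta_j(t)$, which gives \eqref{hyp}. By \eqref{letters} and \eqref{necklace}, the left side of \eqref{master} is $[|W_\gamma|,|W_{\gamma'}|]$. The sum over crossings is the image of \eqref{goldman} under $|W|$. Finally, $F$ is periodic in $s$ and $c_0=c_1$ avoids the origin, so $G(1^-)=G(0^+)$.
\end{proof}

\begin{proof}[Proof for the cobracket]
In situation (C), let $X=H(t+1,s)$ and $Y=H(s,t)$. Take
$$
F=|X|\otimes|Y|,\qquad K_j=\tau_j(X\otimes Y).
$$
By \eqref{ode}, $\partial_s$ sends $X,Y$ to $-XA(s),\,A(s)Y$, and $\partial_t$ sends them to $A(t)X,\,-YA(t)$, which gives \eqref{hyp}. By \eqref{letters} and \eqref{necklace}, the left side of \eqref{master} is $\delta|W_\gamma|$. The sum over crossings is the image of the sum in \eqref{turaev} under $|W|\otimes|W|$. As $u\to0$ or $u\to1$, the chord becomes the tangent: $\dot c_u/c_u\to\ddot z/\dot z$ uniformly. The weight $F$ equals $|W_\gamma|\otimes|1|$ at $u=0$ and $|1|\otimes|W_\gamma|$ at $u=1$. Hence
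$$
G(1^-)-G(0^+)=\rot(\gamma)\,|1|\wedge|W_\gamma| ,
$$
which is the image of the framing term.
\end{proof}

\begin{proof}[Proof of bijectivity]
Choose generators $\gamma_1,\dots,\gamma_n$ of $\pi_1$ with homology classes $a_1,\dots,a_n$. The products $(\gamma_{j_1}-1)\cdots(\gamma_{j_k}-1)$ span $I^k/I^{k+1}$. Modulo longer words, $W$ sends them to the basis $a_{j_1}\cdots a_{j_k}$ of words of length $k$. So $W$ identifies each algebra $\mathbb C\pi_1/I^k$ with $TH_1$ modulo words of length at least $k$. Dividing by commutators and passing to the limit, we see that $|W|$ is a filtered isomorphism from the completion of $|\mathbb C\pi_1|$ onto $|TH_1|$.

The operations \eqref{necklace} lower the degree by one, so they are continuous. By the two identities just proved, so are \eqref{goldman} and \eqref{turaev}, and both identities extend to the completion.
\end{proof}

\begin{Rem}
For $n=1$, $z_1=0$ and $z(t)=e^{2\pi it}$ there are no crossings, and $G(u)=|e^{(1-u)a_1}|\otimes|e^{ua_1}|$. The lemma reads $\delta|e^{a_1}|=|1|\wedge|e^{a_1}|$, which can be checked directly from \eqref{necklace}.
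\end{Rem}

\section{Relation to earlier proofs}

This section separates what is borrowed from what is new.

\subsection{The proof of Alekseev and Naef}
The closest earlier argument is that of \cite{AN}, which for the bracket goes back to Hitchin \cite{Hitchin}. We keep its two algebraic inputs, and have reproved both. Formulas \eqref{letters} are its variation formulas. Identity \eqref{fractions} is Arnold's relation, the scalar content of its lemma on the double bracket of the connection, which \cite{AN} traces to Fock and Rosly \cite{FR}.

The simplification lies in the remaining step, the evaluation of the double integrals. In \cite{AN} this is done separately for the two operations. Each time one excises neighbourhoods of the singular set, applies the Stokes formula, and takes limits of oriented boundary integrals. The cobracket needs a second kind of excision along the diagonal.

Here the evaluation is done once, in one variable, and nothing is excised. This is possible because we integrate first over the circles $s-t=u$. They are closed, so integration by parts leaves no boundary terms. They are parallel to the diagonal, and $\dot c_u/c_u$ stays regular as they approach it, so the framing term is just a difference of end values. The bracket and the cobracket then differ only in the choice of weight.

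The family of chords $c_u$ comes from Hopf's proof of the theorem of turning tangents \cite{Hopf}, and the jump of $G$ is a form of the Sokhotski-Plemelj formula. Burman and Polyak \cite{BP} use the same cylinder of pairs of points to prove Whitney-type formulas in which double points are weighted by homotopy classes. What we add is to weight Hopf's winding number by KZ holonomies, so that its derivative becomes the necklace operation.

\subsection{Other approaches}
Formality in genus zero was first obtained by Massuyeau \cite{Massuyeau} from the Kontsevich integral, and by Alekseev, Kawazumi, Kuno and Naef \cite{AKKN} from the Kashiwara-Vergne problem. Later proofs use mixed Hodge theory \cite{Hain1,Hain2}, tangles modulo a Conway relation \cite{BDHLS}, and HOMFLYPT skein algebras \cite{KT}. Alekseev, Naef and Ren \cite{ANR} recover both identities for the KZ holonomy from a generalized pentagon equation for open paths. A closely related formula for iterated integrals on loops is proved by the Stokes theorem in \cite{SCS}. These works contain further results, on associators, higher genus, quantization or open paths, which we do not address. The proof above uses none of them.

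\end{document}
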